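\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathfrak D}
\newcommand{\Kur}{K^{\rm ur}}

\title{A short proof of the ramification dichotomy\\ for iterated extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field and $f\in\OK[X]$ a monic polynomial of degree at
least two whose derivative vanishes modulo the maximal ideal. Barcau and
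Pa\c sol showed that the field generated by an inverse branch
$f(t_{n+1})=t_n$, $t_0\in\OK$, is unramified or deeply ramified over $K$. We
give an elementary proof of about one page. It applies a multiple-root argument,
modulo powers of a uniformizer, to a single auxiliary polynomial. The proof also
gives a rate: in the ramified case the valuation of the different of $K(t_n)/K$
grows linearly with $n$.
\end{abstract}

\section{Introduction and statement of the theorem}

Throughout, $K$ is a finite extension of $\mathbb Q_p$, $\pi$ is a uniformizer
of its valuation ring $\OK$, and $k=\OK/\pi\OK$. Algebraic extensions of $K$
are taken inside one algebraic closure $\overline K$, on which $v$ is the
valuation with $v(\pi)=1$. The maximal unramified extension of $K$ is written
$\Kur$, and the different of a finite extension $L/K$ is written $\D_{L/K}$.

Consider a monic polynomial $f\in\OK[X]$ of degree $d\geq2$ such that
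\begin{equation}\label{eq:hyp}
        f'\in\pi\OK[X],
\end{equation}
and a sequence $(t_n)_{n\geq0}$ in $\overline K$ with
\[
        t_0\in\OK,\qquad f(t_{n+1})=t_n\quad(n\geq0).
\]
All the $t_n$ are integral over $\OK$. They generate the tower
\[
        K_n:=K(t_n),\qquad K_\infty:=\bigcup_{n\geq0}K_n.
\]

An algebraic extension of $K$ is \emph{deeply ramified} when the numbers
$v(\D_{L/K})$ are unbounded as $L$ runs through its finite subextensions. This
is one of the equivalent conditions of Coates and Greenberg \cite[\S2]{CG}, and
it is the one used in \cite{BP}. Our purpose is to give a short proof of the
following result.

\begin{theorem}[{Barcau--Pa\c sol \cite[Thm.~1.1]{BP}}]\label{thm:main}
If the extension $K_\infty/K$ is not unramified, then it is deeply ramified.
\end{theorem}

As observed in \cite[Cor.~1.2]{BP}, this has a consequence for the completed
tower.

\begin{corollary}\label{cor:perfectoid}
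Unless $K_\infty\subset\Kur$, the completion of $K_\infty$ is a perfectoid
field.
\end{corollary}

\begin{proof}
The completion of a deeply ramified extension of $K$ is perfectoid, by
\cite[Prop.~6.6.6]{GR} and \cite[Remark~3.3]{Scholze}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

Here is the plan of the proof. Suppose $t_m\notin\Kur$, and let $g$ be its
minimal polynomial over $K$. Write $t_n=P(\rho)$, where $\rho$ is a uniformizer
of $K_n$ and $P$ has unramified integral coefficients, and form
\[
        Q=g\circ f^{\circ(n-m)}\circ P.
\]
This polynomial vanishes at $\rho$, and its derivative is divisible by
$\pi^{n-m}$. If the different of $K_n/K$ is small compared with $n$, then $\rho$
behaves like a root of high multiplicity, and $Q(0)$ is close to zero. But $Q(0)$
is a value of $g$ at a point of $\Kur$, and such values stay away from zero.

\subsection*{Relation with earlier work}

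Wild ramification in preimage fields was studied by Aitken, Hajir and Maire
\cite{AHM}. For towers with additional structure there are results finer than
deep ramification, concerning the APF property, the ramification filtration or
the Galois group. See Cais--Davis \cite{CD}, Cais--Davis--Lubin \cite{CDL},
Berger \cite{Berger}, Sing \cite{Sing} and Hamblen--Jones \cite{HJ}.

The closest work is \cite{BP}, and we take its central idea from Section~4 of
that paper: express a late term of the branch through a uniformizer, compare the
resulting relation with powers of the Eisenstein polynomial, and evaluate at
$0$. Lemmas~\ref{lem:separation} and~\ref{lem:multiple} below are the
counterparts of Lemmas~2.4 and~4.2 there. Both are proved here from scratch.

The simplification comes from two changes. The first is to compose with $g$. In
\cite{BP} the relation is formed by \emph{subtracting} a translate of the
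ramified element $t_m$, so it has coefficients in a ramified field, and the
smallness of its constant term is not yet a contradiction. The argument is
completed there by translating the tail of the branch and iterating a contraction
estimate. Our $Q$ has unramified coefficients, so the contradiction is immediate.
The translated tails, the contraction estimate, the auxiliary ramified base
fields and the preliminary proof that the ramification indices are unbounded
\cite[Lemmas~2.2 and~2.5, Prop.~3.1, Prop.~4.3]{BP} are no longer needed.

The second change is to work with congruences and cancel a monic factor. Only
first derivatives then occur, in place of the Eisenstein-adic expansion, higher
derivatives and Gauss valuations of \cite[Lemmas~4.1 and~4.2]{BP}. The constants
become explicit, which yields the linear growth of the different. No rate is
stated in \cite{BP}.

Two other lines of work are related, although neither is used. Gaining one
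infinitesimal order at a time by a first-order argument is in the spirit of the
higher differentials of Colmez \cite{Colmez} and Iovita--Zaharescu \cite{IZ}.
Also, since $f$ is a $p$-th power modulo $\pi$, an inverse branch gives elements
of the tilt of the completion of $K_\infty$. Shahoseini and Kedlaya \cite{SK}
proved that a complete subfield of $\mathbb C_p$ is perfectoid as soon as its
tilt is not algebraic over $\mathbb F_p$; their proof goes through the
Fargues--Fontaine curve.

\section{Two basic lemmas}

We need one textbook fact. Let $L/K$ be finite, let $E=L\cap\Kur$, and let $\rho$
be a uniformizer of $L$. Then the minimal polynomial $\Phi\in\OO_E[X]$ of $\rho$
over $E$ is Eisenstein, and
\begin{equation}\label{eq:standard}
        \Phi(0)\in\pi\OO_E,\qquad
        \OO_L=\OO_E[\rho]\simeq\OO_E[X]/(\Phi),\qquad
        v(\D_{L/K})=v(\Phi'(\rho)).
\end{equation}
See \cite[Ch.~I, \S6 and Ch.~III, \S\S4--6]{Serre}.

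\subsection{Values at unramified points}

The first lemma is the usual argument behind Krasner's lemma, applied to all the
roots of a polynomial at once.

\begin{lemma}\label{lem:separation}
Let $g\in\OK[X]$ be the minimal polynomial of an integral element of
$\overline K\setminus\Kur$. Then
\[
        v(g(a))\leq v(\operatorname{disc}g)\qquad\text{for every }a\in\Kur.
\]
\end{lemma}

\begin{proof}
As $\Kur/K$ is normal, no root $\theta$ of $g$ lies in $\Kur$. So $\theta$ has a
conjugate $\theta^*\neq\theta$ over $\Kur$. The elements $a-\theta$ and
$a-\theta^*$ are conjugate and have the same valuation, whence
$v(a-\theta)\leq v(\theta-\theta^*)$. Differences of roots are integral, so
\[
        v(g(a))=\sum_\theta v(a-\theta)
        \leq\sum_\theta v(\theta-\theta^*)
        \leq\sum_\theta\sum_{\theta'\neq\theta}v(\theta-\theta')
        =v(\operatorname{disc}g).\qedhere
\]
\end{proof}

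\subsection{Multiple roots modulo powers of a uniformizer}

In characteristic zero, if $\Phi$ is irreducible and $\Phi^j$ divides both $Q$
and $Q'$, with $j\geq1$, then $\Phi^{j+1}$ divides $Q$. The second lemma repeats
this argument modulo powers of $\pi$. The precision lost at each step is
controlled by the different.

\begin{lemma}\label{lem:multiple}
Let $L$, $E$, $\rho$ be as in \eqref{eq:standard}, and let $r,c,D\geq0$ be
integers with $D\geq v(\D_{L/K})$. Suppose that $Q\in\OO_E[X]$ satisfies
\[
        Q(\rho)=0,\qquad Q'\in\pi^r\OO_E[X],\qquad v(Q(0))\leq c.
\]
Then $r\leq c(D+1)+v(c!)$.
\end{lemma}

\begin{proof}
Suppose not. The integers $r_j:=r-jD-v(j!)$ then satisfy
$r=r_0\geq r_1\geq\cdots\geq r_c>c$. We show by induction that, in $\OO_E[X]$,
\begin{equation}\label{eq:claim}
        Q\in(\Phi^{j+1},\pi^{r_j})\qquad(0\leq j\leq c).
\end{equation}
The case $j=0$ holds because $Q(\rho)=0$. Let $1\leq j\leq c$, and assume that
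$Q\equiv\Phi^jG\pmod{\pi^{r_{j-1}}}$ with $G\in\OO_E[X]$. Differentiating gives
\[
        0\equiv Q'\equiv\Phi^{j-1}\bigl(j\Phi'G+\Phi G'\bigr)
        \pmod{\pi^{r_{j-1}}}.
\]
A monic polynomial is not a zero divisor over any coefficient ring, so we may
cancel $\Phi^{j-1}$. Substituting $X=\rho$ then gives
$v\bigl(j\,\Phi'(\rho)\,G(\rho)\bigr)\geq r_{j-1}$, and hence
\[
        v(G(\rho))\geq r_{j-1}-D-v(j)=r_j.
\]
Thus $G(\rho)\in\pi^{r_j}\OO_L$. Since $\OO_L\simeq\OO_E[X]/(\Phi)$, this says
that $G\in(\Phi,\pi^{r_j})$, and \eqref{eq:claim} follows for $j$.

Finally take $j=c$ and $X=0$ in \eqref{eq:claim}. As $\pi$ divides $\Phi(0)$ and
$r_c\geq c+1$, we get $v(Q(0))\geq c+1$, contrary to the hypothesis.
\end{proof}

\section{Linear growth of the different and proof of the theorem}

The two lemmas turn one ramified level into a lower bound for the differents of
all later levels.

\begin{proposition}\label{prop:growth}
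Suppose that $t_m\notin\Kur$. Let $g$ be the minimal polynomial of $t_m$ over
$K$, and put $c:=v(\operatorname{disc}g)\in\mathbb Z_{\geq0}$. Then
\begin{equation}\label{eq:growth}
        n-m\leq c\,\bigl(v(\D_{K_n/K})+2\bigr)+v(c!)\qquad(n\geq m).
\end{equation}
\end{proposition}

\begin{proof}
Let $E=K_n\cap\Kur$ and let $\rho$ be a uniformizer of $K_n$. By
\eqref{eq:standard}, $t_n=P(\rho)$ for some $P\in\OO_E[X]$. Set
\[
        Q:=g\circ f^{\circ(n-m)}\circ P\in\OO_E[X].
\]
Then $Q(\rho)=g(t_m)=0$. The chain rule and \eqref{eq:hyp} give
$Q'\in\pi^{n-m}\OO_E[X]$. Moreover $Q(0)=g(a)$ with
$a=f^{\circ(n-m)}(P(0))\in\Kur$, so $v(Q(0))\leq c$ by
Lemma~\ref{lem:separation}. Now \eqref{eq:growth} follows from
Lemma~\ref{lem:multiple} with $L=K_n$, $r=n-m$ and
$D=\lceil v(\D_{K_n/K})\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_\infty/K$ is not unramified, some $t_m$ lies outside $\Kur$. The constant
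$c$ in \eqref{eq:growth} does not depend on $n$. Letting $n\to\infty$ shows that
$c>0$ and that $v(\D_{K_n/K})\to\infty$. Hence $K_\infty/K$ is deeply ramified.
\end{proof}

The proof of the theorem is now complete, and the rest of the paper consists of
complements. The unboundedness of the ramification indices, which is an
intermediate step in \cite{BP}, comes out as a consequence in a stronger form.

\begin{corollary}\label{cor:rate}
In the situation of Proposition~\ref{prop:growth}, let $e_n$ be the ramification
index of $K_n/K$. For $n\geq m$,
\[
        \frac{n-m-v(c!)}{c}-2\;\leq\;v(\D_{K_n/K})\;\leq\;v(e_n)+1
        \;\leq\;n\,v(p)\log_pd+1.
\]
In particular $v(\D_{K_n/K})$ has exact order of growth $n$, and the $p$-part of
$e_n$ grows exponentially.
\end{corollary}

\begin{proof}
The first inequality is \eqref{eq:growth}. For the second, use
\eqref{eq:standard} with $L=K_n$. The nonzero monomials of $\Phi'(\rho)$ have
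distinct valuations modulo $\mathbb Z$, so
$v(\Phi'(\rho))\leq v(e_n\rho^{e_n-1})<v(e_n)+1$. The third holds because
$e_n\leq d^n$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:growth} never uses that the same polynomial
is applied at each step. Theorem~\ref{thm:main} and \eqref{eq:growth} therefore
hold for any sequence of integral elements with $f_n(t_{n+1})=t_n$, where the
$f_n\in\OK[X]$ are arbitrary polynomials satisfying \eqref{eq:hyp}.
\end{remark}

\section{Polynomials of Frobenius type}

For completeness we also recover the sharper alternative of
\cite[Cor.~5.3]{BP}. It rests on the same contraction property as the proof
given there.

\begin{corollary}\label{cor:frobenius}
If $f\equiv X^q\pmod\pi$ with $q>1$ a power of $p$, then $K_\infty$ is equal to
$K$ or is deeply ramified over $K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $K_\infty\subset\Kur$. The residue
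of $t_n$ is a $q^n$-th root of an element of the perfect field $k$, so it lies in
$k$. Hence $v(t_n-a_n)\geq1$ for some $a_n\in\OK$. For integral $x,y$ we have
$f(x)-f(y)\equiv f'(y)(x-y)$ modulo $(x-y)^2$. Thus $v(x-y)\geq s\geq1$ implies
$v(f(x)-f(y))\geq s+1$, and so
\[
        v\bigl(t_m-f^{\circ r}(a_{m+r})\bigr)\geq r+1\qquad(m,r\geq0).
\]
Each $t_m$ is therefore a limit of elements of the complete field $K$, and
belongs to $K$.
\end{proof}

\section{Examples and the rate of growth}

Two Kummer towers illustrate the linear rate and the role of \eqref{eq:hyp}.

\begin{example}
For $f=X^p$ and $t_0=\pi$, the element $t_n$ is a root of the Eisenstein
polynomial $X^{p^n}-\pi$. By \eqref{eq:standard},
\[
        v(\D_{K_n/K})=n\,v(p)+1-p^{-n}.
\]
The upper bound in Corollary~\ref{cor:rate} is attained here up to $p^{-n}$.
\end{example}

\begin{example}
For $f=X^\ell$ with $\ell\neq p$ prime and $t_0=\pi$, hypothesis \eqref{eq:hyp}
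fails. The same computation gives $e_n=\ell^n$ and
$v(\D_{K_n/K})=1-\ell^{-n}$. This tower is infinitely ramified, but it is not
deeply ramified.
\end{example}

Under \eqref{eq:hyp}, infinite unramified towers occur, and so do deeply
ramified towers that are not APF. Examples of both are given in
\cite[\S6]{BP}.

\end{document}
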